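\documentclass{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\ed}{\stackrel{D}{=}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hhh}{\mathcal{H}}
\DeclareMathOperator{\E}{{\bf E}}
\DeclareMathOperator{\var}{{\bf var}}
\DeclareMathOperator{\cov}{{\bf cov}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Dirichlet}{\mathrm{Dirichlet}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Independent masses in random exchange models:\\
Gamma rigidity and non-Dirichlet sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider countably many agents, each of which splits its mass in random
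proportions and hands the pieces to its neighbours. When does this exchange
preserve a non-degenerate i.i.d.\ configuration of masses? Muratov and Zuyev
proved that with two recipients per agent the masses must be Gamma and the
proportions Beta. They conjectured that in general the proportions must be
Dirichlet. We show that the masses are always Gamma, on any countable group,
for any range of exchange and without moment assumptions. The conjecture,
however, is false. Dirichlet proportions are forced if and only if the set of
possible displacements is a Sidon set. For every other set there is an
infinite-dimensional family of counterexamples, and some of them give new
neighbour-dependent shifts preserving the Poisson process.

We also find the form of all solutions of finite range, prove the analogous
dichotomy for models without shift invariance, and show that on $\Z^d$ a
finite first moment suffices for convergence to equilibrium.
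\end{abstract}

\section{Introduction}

The Gamma distribution has a well-known splitting property. If a Gamma
variable is cut in independent Dirichlet proportions of matching total
parameter, the pieces are independent and again Gamma. By the theorem of
Lukacs~\cite{Luk}, this property characterises it. Regrouping the pieces gives
product equilibria for many models in which a conserved quantity is
redistributed at random. Examples include force transmission in granular
media~\cite{Cop}, products of random stochastic matrices~\cite{CL} and random
walks in a space-time random environment~\cite{BHL}.

Muratov and Zuyev~\cite{MZ} asked whether this is the only mechanism. They
divide every gap of a renewal process in an independent random proportion.
Their main theorem says that, degenerate cases aside, the renewal process is
reproduced only if the gaps are Gamma and the proportion is Beta. In the more
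general \emph{random exchange model}, each agent $x\in\Z$ sends a proportion
$\pi_k$ of its mass to $x+k$, using its own copy of a random probability
vector $\pi$. For finitely supported exchangeable $\pi$ and masses of finite
variance, they proved that a non-degenerate i.i.d.\ fixed point requires Gamma
masses and Dirichlet $\pi$. They conjectured that $\pi$ must be Dirichlet in
general, while allowing that a counterexample might exist. They also raised
the question for other groups and for models without shift invariance.

Related questions have been studied in statistical physics. The case of two
recipients appears in \cite{ZS,EMZ04}. Snoeijer and van Leeuwen~\cite{SvL}
argued by moment expansions that, among symmetric proportions on the
triangular and fcc packings, only Dirichlet ones give a product equilibrium.
Closest to our work is the paper of Evans, Majumdar and Zia~\cite{EMZ06} on
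arbitrary graphs. They showed that a product equilibrium exists if the pieces
sent out by each node are independent and a consistency condition holds, and
they asked whether this is necessary. They noticed that the equation for the
Laplace transforms has further formal solutions, but left open whether these
correspond to legitimate dynamics. For finitely many agents,
McKinlay~\cite{McK} showed that Dirichlet limits of matrix products correspond
to matrices preserving independent Gamma variables, and gave a non-Dirichlet
example. In that example different agents do not act independently.

It turns out that the two halves of the Gamma--Dirichlet picture behave
differently. In Section~\ref{sec:gamma} we prove that the masses are
\emph{always} Gamma, with no assumption on moments, range or symmetry. This
holds for shift-invariant models on any countable group, and for all models
with an irreducible recurrent mean matrix. The main step is to show that
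exponential tilting maps fixed points to fixed points.

In Section~\ref{sec:dirichlet} we show that the proportions \emph{need not} be
Dirichlet. There is an elementary counterexample with three recipients, and we
determine exactly when the conjecture holds: no two agents may have two
recipients in common. On $\Z$ this means that all the differences between
distinct possible displacements are distinct. Otherwise the dependence created
by one agent can be cancelled by another. To show that such a cancellation can
be realised by probability distributions, we use factors that are periodic in
the logarithms of the Laplace variables. This also answers the question
of~\cite{EMZ06}. In Section~\ref{sec:attractor} we extend the convergence
theorem of~\cite{MZ} from i.i.d.\ masses of finite variance on $\Z$ to
stationary masses of finite mean on $\Z^d$.

We write $\ip uv=\sum_k u_kv_k$ and $\|u\|^2=\ip uu$, and $\I$ is the vector
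of ones. The distribution $\Gamma(a,\gamma)$ has Laplace transform
$(1+t/\gamma)^{-a}$. Let $\alpha=(\alpha_k)$ be a finite or countable family
of positive numbers with finite sum $a$, and let
$Y_k\sim\Gamma(\alpha_k,\gamma)$ be independent. Then $\Dirichlet(\alpha)$ is
the distribution of $Y/\sum_kY_k$. This vector is independent of
$\sum_kY_k\sim\Gamma(a,\gamma)$.

If $\xi\sim\Gamma(a,\gamma)$ is independent of a random probability vector
$\pi$, then
\begin{equation}\label{eq:transform}
\E e^{-\xi\ip\pi s}=\E\ip\pi z^{-a},\qquad z=\I+s/\gamma ,
\end{equation}
for finitely supported $s\ge0$. Thus, for a given $a$, the function
$z\mapsto\E\ip\pi z^{-a}$ determines the distribution of $\pi$. For
$\pi\sim\Dirichlet(\alpha)$ it equals $\prod_kz_k^{-\alpha_k}$.

\section{Invariance of independent masses}
\label{sec:gamma}

Let $V$ be a finite or countable set of agents. An \emph{exchange matrix} is a
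random stochastic matrix $\Pi=(\pi_{xy})_{x,y\in V}$ with independent rows
$\pi_x$. Put $P=(p_{xy})=\E\Pi$. The elements of $R_x=\{y:p_{xy}>0\}$ are the
\emph{recipients} of $x$, and they may include $x$ itself. A row vector of
masses $\tau$, independent of $\Pi$, is mapped to
\[
\tau'=\tau\Pi,\qquad \tau'_y=\sum_x\tau_x\pi_{xy}.
\]
The terms $\tau_x\pi_{xy}$ are the \emph{flows}, and $\tau$ is a \emph{fixed
point} if $\tau'\ed\tau$. Until Section~\ref{sec:attractor} we assume:
\begin{description}
\item[A] \emph{The masses $\tau_x$ are independent, take values in
$[0,\infty)$, and are not all almost surely zero.}
\end{description}
We consider two classes of exchange matrices.
\begin{description}
\item[B1] \emph{$V$ is a group with identity $e$, and the vectors
$(\pi_{x,xk})_{k\in V}$, $x\in V$, are copies of one random probability vector
$\pi=(\pi_k)$, the sharing distribution.}
\item[B2] \emph{The matrix $P$ is irreducible and recurrent.}
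\end{description}
Under B1 we write $p_k=\E\pi_k$ and call $K=\{k:p_k>0\}$ the \emph{support} of
$\pi$, so that $R_x=xK$. If $|K|=1$, the exchange is a deterministic shift and
preserves every i.i.d.\ configuration.

Put $\ell_x(t)=\log\E e^{-t\tau_x}$ and
$L_x(s)=\log\E e^{-\tau_x\ip{\pi_x}s}$. Different agents are independent, so
$\tau$ is a fixed point if and only if
\begin{equation}\label{eq:fixed}
\sum_xL_x(s)=\sum_y\ell_y(s_y)\quad\text{for all finitely supported }s\ge0.
\end{equation}
When $\tau_x\sim\Gamma(a_x,\gamma)$, by~\eqref{eq:transform} this is
equivalent to
\begin{equation}\label{eq:criterion}
\prod_x\E\ip{\pi_x}z^{-a_x}=\prod_yz_y^{-a_y}
\end{equation}
for all $z\ge\I$ with finitely many coordinates different from $1$.

\begin{theorem}\label{th:gamma}
Suppose that some agent has at least two recipients. Assume either B1 with
identically distributed masses, or B2. Then $\tau$ is a fixed point if and
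only if one of the following holds:
\begin{enumerate}[(i)]
\item $\Pi=P$ almost surely, and $\tau$ is a deterministic vector with
$\tau P=\tau$;
\item $\tau_x\sim\Gamma(a_x,\gamma)$ with a common rate $\gamma>0$, where
$(a_x)P=(a_x)$, and \eqref{eq:criterion} is satisfied.
\end{enumerate}
Under B1, the common shape parameter in (ii) is
\begin{equation}\label{eq:shape}
a=\frac{1-\E\|\pi\|^2}{\sum_k\var\pi_k}.
\end{equation}
\end{theorem}

The \emph{$t$-tilt} of a non-negative random variable $\xi$, for $t>0$, is its
distribution under the probability measure proportional to $e^{-t\xi}\,d\P$.
It has all moments. If $\ell(t)=\log\E e^{-t\xi}$, its mean and variance are
$m(t)=-\ell'(t)$ and $v(t)=-m'(t)$. For $\xi=\tau_x$ we denote them by
$m_x(t)$ and $v_x(t)$. The first lemma is the differential equation argument
of Lukacs~\cite{Luk}.

\begin{lemma}\label{lem:ode}
Let $\xi\ge0$ be finite and not almost surely zero. Suppose that
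$Av(t)=Bm(t)^2$ for all $t>0$, where $A,B\ge0$ and $A+B>0$. Then $A>0$. If
$B=0$, then $\xi$ is constant. If $B>0$, then $\xi\sim\Gamma(A/B,\gamma)$ for
some $\gamma>0$.
\end{lemma}

\begin{proof}
Since $m>0$, we have $A>0$. If $B=0$, then $v=0$. Otherwise $(1/m)'=B/A$, so
$m(t)=(A/B)/(t+\gamma)$ with $\gamma\ge0$. The value $\gamma=0$ is impossible,
because $\int_0^1m(t)\,dt=-\ell(1)<\infty$. Integration gives the Gamma
Laplace transform.
\end{proof}

\begin{lemma}\label{lem:tilt}
Let $\tau$ be a fixed point of any exchange matrix, and let $t>0$. Then
$\sum_xm_x(t)p_{xy}\le m_y(t)$ for all $y$. If equality holds for all $y$,
then the configuration of independent $t$-tilts of the $\tau_x$ is also a
fixed point.
\end{lemma}

\begin{proof}
Take finite sets $V_n\uparrow V$ and put $s^n=t\I_{V_n}$. Let $u\ge0$ be
finitely supported, and let $n$ be so large that $V_n$ contains its support.
Subtracting two instances of~\eqref{eq:fixed} gives
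\begin{equation}\label{eq:D}
\sum_xD^n_x(u)=\sum_y\bigl[\ell_y(t)-\ell_y(t+u_y)\bigr],
\end{equation}
where $D^n_x(u)=L_x(s^n)-L_x(s^n+u)$. For $y\in V_n$ put
\[
\mu^n_{xy}=e^{-L_x(s^n)}\,
\E\bigl[\tau_x\pi_{xy}\,e^{-\tau_x\ip{\pi_x}{s^n}}\bigr].
\]
The function $D_x^n$ is concave, vanishes at $0$ and has right partial
derivatives $\mu^n_{xy}$ there. Hence
\begin{equation}\label{eq:dom}
0\le D^n_x(u)\le\sum_yu_y\mu^n_{xy},
\end{equation}
and $D^n_x(\varepsilon\I_{\{y\}})/\varepsilon$ increases to $\mu^n_{xy}$ as
$\varepsilon\downarrow0$. Monotone convergence in~\eqref{eq:D} yields
\begin{equation}\label{eq:means}
\sum_x\mu^n_{xy}=m_y(t),\qquad y\in V_n.
\end{equation}

As $n\to\infty$, we have $\ip{\pi_x}{s^n}\to t$. The integrand in the
definition of $\mu^n_{xy}$ is at most $1/t$. By bounded convergence,
\[
\mu^n_{xy}\to m_x(t)p_{xy},\qquad D^n_x(u)\to L_x(t\I)-L_x(t\I+u).
\]
Fatou's lemma applied to~\eqref{eq:means} proves the first claim.

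Suppose now that equality holds for all $y$. Then the upper bounds
in~\eqref{eq:dom} converge for each $x$, and their sum over $x$ is finite and
equal to the sum of their limits. By the generalised dominated convergence
theorem we may pass to the limit in~\eqref{eq:D}:
\[
\sum_x\bigl[L_x(t\I+u)-L_x(t\I)\bigr]
=\sum_y\bigl[\ell_y(t+u_y)-\ell_y(t)\bigr].
\]
Since $\ip{\pi_x}{\I}=1$, this is equation~\eqref{eq:fixed} for the tilted
masses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gamma}]
\textit{Necessity.} Fix an agent $o$ and write $m=m_o$, $v=v_o$. We claim that
\begin{equation}\label{eq:prop}
m_x(t)=q_x\,m(t)\quad\text{for all }x\in V,\ t>0,
\end{equation}
where $q$ is a positive vector with $qP=q$. Under B1 take $q=\I$. Under B2 we
use the following standard fact \cite[Chap.~5]{Sen}: for an irreducible
recurrent stochastic matrix, every non-zero vector $r\ge0$ with $rP\le r$ is
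positive and invariant, and such a vector is unique up to a factor. By
Lemma~\ref{lem:tilt} this applies to $(m_x(t))_x$, which
gives~\eqref{eq:prop}.

Consequently $\ell_x=q_x\ell_o$ and $v_x=q_xv$. By Lemma~\ref{lem:tilt}, the
tilted masses form a fixed point. The new mass at $y$ is a sum of independent
non-negative flows, so comparing variances gives
\[
q_yv(t)=\sum_x\bigl[q_xv(t)\E\pi_{xy}^2+q_x^2m(t)^2\var\pi_{xy}\bigr].
\]
Substituting $q_y=\sum_xq_xp_{xy}$, we obtain $A_yv(t)=B_ym(t)^2$ with the
finite constants
\[
A_y=\sum_xq_x\E[\pi_{xy}(1-\pi_{xy})],\qquad B_y=\sum_xq_x^2\var\pi_{xy}.
\]
Choose $x,y$ with $0<p_{xy}<1$. Since
\begin{equation}\label{eq:AB}
\E[\pi_{xy}(1-\pi_{xy})]+\var\pi_{xy}=p_{xy}(1-p_{xy}),
\end{equation}
we have $A_y+B_y>0$, and Lemma~\ref{lem:ode} applies to $\tau_o$.

If $\tau_o$ is constant, then so are all the masses, and $v=0$. Then $B_w=0$
for every agent $w$, so $\Pi=P$, and we are in case~(i). Otherwise
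$\tau_o\sim\Gamma(A_y/B_y,\gamma)$, and $\ell_x=q_x\ell_o$ gives
$\tau_x\sim\Gamma(q_xA_y/B_y,\gamma)$. Now \eqref{eq:fixed}
becomes~\eqref{eq:criterion}, and we are in case~(ii). Under B1 the ratio
$A_y/B_y$ equals~\eqref{eq:shape}.

\textit{Sufficiency.} Case (i) is clear. In case (ii),
equation~\eqref{eq:criterion} is~\eqref{eq:fixed}.
\end{proof}

\begin{remark}
Assume B1 and i.i.d.\ masses of finite mean. Then it is enough to require that
the components of $\tau'$ be independent. Indeed, \eqref{eq:means} then holds
with the tilted mean of $\tau'_y$ on the right. Since
$\mu^n_{xy}\le p_{xy}e^{-\ell_x(t)}\E\tau_x$, dominated convergence shows that
this mean equals $m(t)$ for all $t$. Hence $\tau'\ed\tau$.
\end{remark}

\section{Dirichlet and non-Dirichlet sharing}
\label{sec:dirichlet}

It remains to find the exchange matrices that satisfy~\eqref{eq:criterion}. We
begin with a counterexample to the conjecture of~\cite{MZ}.

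\begin{example}\label{ex}
Let $V=\Z$. Let $U$ be uniform on $[0,1]$, let $J$ be an independent fair coin
with values $0$ and $1$, and put
\[
(\pi_{-1},\pi_0,\pi_1)=U\,(\tfrac12,\tfrac12,0)+(1-U)\,(0,J,1-J).
\]
This vector is not Dirichlet, since $\P(\pi_1=0)=1/2$. If
$\xi\sim\Gamma(2,1)$ is independent of $(U,J)$, then $\xi U$ and $\xi(1-U)$
are independent standard exponential variables. By~\eqref{eq:transform},
\[
\E\ip\pi z^{-2}
=\frac2{z_{-1}+z_0}\cdot\frac12\Bigl(\frac1{z_0}+\frac1{z_1}\Bigr)
=\frac1{z_0z_1}\cdot\frac{z_0+z_1}{z_{-1}+z_0}.
\]
In the product over all shifts the last factor telescopes.
So~\eqref{eq:criterion} holds, and i.i.d.\ $\Gamma(2,\gamma)$ masses are
preserved.
\end{example}

The cancellation in this example is possible because neighbouring agents have
two recipients in common. For a subset $K$ of a group $V$ and $g\in V$, put
\[
K_g=\{k\in K:\ gk\in K\}.
\]
We call $K$ a \emph{Sidon set} if $|K_g|\le1$ for all $g\ne e$. Equivalently,
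$|xK\cap x'K|\le1$ whenever $x\neq x'$. In $\Z^d$ this means that the
differences $k-l$ of distinct elements of $K$ are all distinct.

\begin{theorem}\label{th:sidon}
Assume B1, and let $K\subset V$ be a finite or infinite set with $|K|\ge2$.
\begin{enumerate}[(i)]
\item If $K$ is a Sidon set, then a sharing distribution with support $K$ has
a non-degenerate i.i.d.\ fixed point if and only if it is Dirichlet.
\item Suppose that $K$ is not a Sidon set. Let $\alpha=(\alpha_k)_{k\in K}$ be
positive with finite sum $a$, and let $N\ge2$ and $\varepsilon\in(0,1)$. Then
there is an infinite-dimensional family of non-Dirichlet sharing distributions
with support $K$ that preserve i.i.d.\ $\Gamma(a,\gamma)$ masses. Each of them
has a density with respect to $\Dirichlet(\alpha)$ lying between
$1-\varepsilon$ and $1+\varepsilon$, and has the same mixed moments as
$\Dirichlet(\alpha)$ up to order $N$.
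\end{enumerate}
\end{theorem}

We need two lemmas, neither of which uses a group structure. The first is
proved by looking only at the recipients of one agent, as was done for
particular lattices in~\cite{SvL} and~\cite{MZ}.

\begin{lemma}\label{lem:flows}
Let $\tau$ be a fixed point, and let $x$ be an agent with
$|R_x\cap R_{x'}|\le1$ for all $x'\ne x$. Then the flows $\tau_x\pi_{xy}$,
$y\in R_x$, are independent. If in addition $|R_x|\ge2$ and $\tau_x$ is not
constant, then for some $a_x,\gamma_x>0$
\[
\tau_x\pi_{xy}\sim\Gamma(a_xp_{xy},\gamma_x),\qquad
\tau_x\sim\Gamma(a_x,\gamma_x),\qquad
\pi_x\sim\Dirichlet\bigl((a_xp_{xy})_{y\in R_x}\bigr).
\]
\end{lemma}

\begin{proof}
In~\eqref{eq:fixed} take $s$ supported by a finite subset of $R_x$. Each
$L_{x'}(s)$ with $x'\ne x$ depends on at most one coordinate of $s$, and so
does each term on the right. Therefore $L_x(s)=\sum_yL_x(s_y\I_{\{y\}})$,
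which is the asserted independence.

Fix $y\in R_x$ and put $X=\tau_x\pi_{xy}$. Consider the probability measure
proportional to $e^{-t\tau_x}\,d\P$. Since $X$ is independent of $\tau_x-X$,
the distribution of $X$ under this measure is its own $t$-tilt. Also, $\pi_x$
keeps its distribution and remains independent of $\tau_x$. Thus the tilted
mean of $X$ is $p_{xy}m_x(t)$, and integration gives
\begin{equation}\label{eq:power}
\log\E e^{-tX}=p_{xy}\,\ell_x(t).
\end{equation}
Computing the tilted variance of $X$ in two ways, we find
\[
p_{xy}v_x(t)=v_x(t)\E\pi_{xy}^2+m_x(t)^2\var\pi_{xy}.
\]
By~\eqref{eq:AB} and Lemma~\ref{lem:ode}, $\tau_x$ is Gamma.
By~\eqref{eq:power}, the flows have the stated Gamma distributions. They are
independent, so their normalisation $\pi_x$ is Dirichlet.
\end{proof}

The second lemma provides the positivity needed for the counterexamples. Call
a function $\psi(u)$, $u=(u_k)_{k\in K}$, \emph{admissible} if it is
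real-valued, depends on finitely many coordinates, vanishes at $0$, and is a
finite sum
\[
\psi(u)=\sum_\theta c_\theta e^{\ii\ip\theta u}
\]
over real frequencies $\theta$ with $\sum_k\theta_k=0$. For such sums, and for
infinite series of the same form, put
\[
\|\psi\|_\alpha=\sum_\theta|c_\theta|
\exp\Bigl\{\sum_k\bigl(2+\alpha_k^{-1}\bigr)|\theta_k|\Bigr\}.
\]

\begin{lemma}\label{lem:perturb}
Let $\alpha=(\alpha_k)_{k\in K}$ be positive with finite sum $a$, and let
$\psi$ be admissible with $\|\psi\|_\alpha<\log2$. Then there is a random
probability vector $\pi$ such that
\begin{equation}\label{eq:perturb}
\E\ip\pi z^{-a}=e^{\psi(\log z)}\prod_kz_k^{-\alpha_k}
\end{equation}
for all positive $z$ with finitely many coordinates different from $1$. Its
distribution has a density $\rho$ with respect to $\Dirichlet(\alpha)$, and
$|\rho-1|\le e^{\|\psi\|_\alpha}-1$.
\end{lemma}

\begin{proof}
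For $\beta>0$ and $\omega\in\R$, the product formula
\cite[(5.8.3)]{DLMF} states that
\[
\Bigl|\frac{\Gamma(\beta)}{\Gamma(\beta-\ii\omega)}\Bigr|^2
=\prod_{n\ge0}\Bigl(1+\frac{\omega^2}{(\beta+n)^2}\Bigr).
\]
The logarithm of the factor with $n=0$ is at most $2|\omega|/\beta$. The
logarithms of the other factors sum to at most
$\int_0^\infty\log(1+\omega^2/r^2)\,dr\le4|\omega|$. Hence
\begin{equation}\label{eq:gammabound}
\bigl|\Gamma(\beta)/\Gamma(\beta-\ii\omega)\bigr|
\le e^{(2+1/\beta)|\omega|}.
\end{equation}

The norm $\|\cdot\|_\alpha$ is submultiplicative. Expanding the exponential,
we therefore get
\[
e^{\psi(u)}-1=\sum_\theta b_\theta e^{\ii\ip\theta u},\qquad
\|e^\psi-1\|_\alpha\le e^{\|\psi\|_\alpha}-1<1.
\]
All the frequencies here have zero sum, and
$b_{-\theta}=\overline{b_\theta}$. For $y$ with positive coordinates define
\[
\rho(y)=1+\sum_\theta b_\theta\prod_k
\frac{\Gamma(\alpha_k)}{\Gamma(\alpha_k-\ii\theta_k)}\,y_k^{-\ii\theta_k}.
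\]
By~\eqref{eq:gammabound} the series converges absolutely and uniformly, and
$|\rho-1|\le e^{\|\psi\|_\alpha}-1$. The function $\rho$ is real, and hence
positive. It is homogeneous of degree zero because $\sum_k\theta_k=0$.

Let $Y_k\sim\Gamma(\alpha_k,1)$ be independent. Since
\[
\E\bigl[Y_k^{-\ii\theta_k}e^{-(z_k-1)Y_k}\bigr]
=\frac{\Gamma(\alpha_k-\ii\theta_k)}{\Gamma(\alpha_k)}\,
z_k^{-\alpha_k+\ii\theta_k},
\]
termwise integration gives
\[
\E\bigl[\rho(Y)e^{-\ip{z-\I}Y}\bigr]
=e^{\psi(\log z)}\prod_kz_k^{-\alpha_k}.
\]
Put $D=Y/\sum_kY_k$. Then $\rho(Y)=\rho(D)$, and $D$ is independent of
$\sum_kY_k$. So the left side equals $\E[\rho(D)\ip Dz^{-a}]$. Taking $z=\I$
shows that $\E\rho(D)=1$. The distribution with density $\rho$ with respect to
that of $D$ therefore satisfies~\eqref{eq:perturb}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sidon}]
(i) Necessity follows from Lemma~\ref{lem:flows}. Sufficiency follows
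from~\eqref{eq:criterion}, because
$\prod_x\prod_kz_{xk}^{-\alpha_k}=\prod_yz_y^{-a}$.

(ii) Choose $g\ne e$ and distinct $k,l\in K_g$. For any $n\geq1$ and any
non-zero $(c_1,\dots,c_n)\in\R^n$, put
\begin{equation}\label{eq:psi}
f(r)=\sum_{j=1}^nc_j(\sin r)^{2N+2j-1},\qquad
\psi(u)=f(u_k-u_l)-f(u_{gk}-u_{gl}).
\end{equation}
The function $\psi$ is admissible. If the $c_j$ are small enough, then
$\|\psi\|_\alpha\le\log(1+\varepsilon)$, and Lemma~\ref{lem:perturb} gives a
sharing distribution with the required bounds on its density. For finitely
supported $u\in\R^V$,
\[
\sum_x\psi\bigl((u_{xj})_{j\in K}\bigr)
=\sum_xf(u_{xk}-u_{xl})-\sum_xf(u_{xgk}-u_{xgl})=0,
\]
since $x\mapsto xg$ is a bijection of $V$. Thus the factors $e^\psi$ cancel
in~\eqref{eq:criterion}, and i.i.d.\ $\Gamma(a,\gamma)$ masses are preserved.

The partial derivatives of $\E\ip\pi z^{-a}$ at $z=\I$ are fixed non-zero
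multiples of the mixed moments of $\pi$. Since $\psi$ vanishes at $0$ to order
greater than $N$, the moments up to order $N$ are those of
$\Dirichlet(\alpha)$.

Finally, set $u_k=r$ and all the other coordinates to zero. As $gk\ne k$ and
$f$ is odd, $\psi(u)$ equals $f(r)$ if $gl\ne k$, and $2f(r)$ if $gl=k$. So
different functions $f$ give different distributions, and none of them is
$\Dirichlet(\alpha)$. They cannot be Dirichlet with other parameters either,
since the first two moments determine the parameters.
\end{proof}

Every two-element subset of $\Z$ is a Sidon set, so part (i) contains the
non-degenerate case of \cite[Theorem~1]{MZ}, now without integrability. The
conjecture is also true for $K=\{0,1,3\}$, and for the directed steps
$\{e_1,\dots,e_d\}$ in $\Z^d$. It fails for every set of three or more
consecutive integers, and for $\{\pm e_1,\dots,\pm e_d\}$ when $d\ge2$.

The case $K\subset\{-1,0,1\}$ has a geometric meaning. As in~\cite{MZ},
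describe a stationary point process on the line by its gaps
$\tau_x=T_x-T_{x-1}$ under the Palm distribution. Let each gap pull its two
endpoints inwards by random fractions of its length:
\[
T'_x=T_x+\tau_{x+1}\pi_{x+1,x}-\tau_x\pi_{x,x+1}.
\]
The new gaps are $\tau\Pi$. We call this a \emph{two-sided shift}. The shifts
of~\cite{MZ} correspond to $K=\{-1,0\}$.

\begin{corollary}\label{cor:poisson}
If a two-sided shift with $|K|\ge2$ preserves a renewal process with
non-constant gaps, then the gaps are Gamma. The homogeneous Poisson process is
preserved by an infinite-dimensional family of non-Dirichlet two-sided shifts,
which can be taken symmetric under reflection.
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{th:gamma}. For the second, take
$a=1$ and $\alpha_{-1}=\alpha_1$, and take $k=-1$, $l=0$, $g=1$
in~\eqref{eq:psi}. Then $\psi(u)=f(u_{-1}-u_0)+f(u_1-u_0)$ is symmetric.
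\end{proof}

For finite $K$, cancellation between translates accounts for all the
solutions.

\begin{theorem}\label{th:structure}
Assume B1 with $2\le|K|<\infty$, and let $a>0$. The sharing distribution $\pi$
preserves i.i.d.\ $\Gamma(a,\gamma)$ masses if and only if
\begin{equation}\label{eq:structure}
\E\ip\pi z^{-a}=\prod_{k\in K}z_k^{-\alpha_k}
\prod_{g\ne e:\ |K_g|\ge2}
\frac{H_g\bigl((z_k)_{k\in K_g}\bigr)}{H_g\bigl((z_{gk})_{k\in K_g}\bigr)},
\qquad z\in(0,\infty)^K,
\end{equation}
for some real $\alpha_k$ with sum $a$ and some positive continuous functions
$H_g$, homogeneous of degree zero.

Moreover, given positive $\alpha_k$ with sum $a$ and admissible functions
$h_g$ on $\R^{K_g}$, the choice $H_g(z)=\exp\{\delta h_g(\log z)\}$ is
realised by a sharing distribution for all sufficiently small $|\delta|$.
\end{theorem}

\begin{proof}
\textit{Sufficiency.} In the product over all translates the factors $H_g$
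cancel, as in the proof of Theorem~\ref{th:sidon}(ii). This
gives~\eqref{eq:criterion}. The last assertion follows from
Lemma~\ref{lem:perturb}.

\textit{Necessity.} For $u\in\R^K$ put
\[
\psi(u)=\log\E\ip\pi{e^u}^{-a}+a\ip pu .
\]
This function is real-analytic and globally Lipschitz, $\psi(0)=0$, and
$\psi(u+c\I)=\psi(u)$ for $c\in\R$. By~\eqref{eq:criterion},
\begin{equation}\label{eq:null}
\sum_x\psi\bigl((u_{xk})_{k\in K}\bigr)=0
\end{equation}
for finitely supported $u\ge0$. For a fixed support the sum is finite, so by
analyticity \eqref{eq:null} holds for all finitely supported $u\in\R^V$.

For non-empty $B\subset K$ define
\[
f_B(u)=\sum_{C\subset B}(-1)^{|B\setminus C|}\psi(u\I_C).
\]
This is a Lipschitz function of $(u_k)_{k\in B}$, and $\psi=\sum_Bf_B$ by
M\"obius inversion. Fix a non-empty $A\subset K$. Replace $u$ by $u\I_C$
in~\eqref{eq:null}, and sum over $C\subset A$ with the signs
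$(-1)^{|A\setminus C|}$. Every term which does not involve all the coordinates
in $A$ drops out, leaving
\begin{equation}\label{eq:orbit}
\sum_{g:\ g^{-1}A\subset K}f_{g^{-1}A}\bigl((u_{gk})_{k\in g^{-1}A}\bigr)=0.
\end{equation}

Let $n(B)$ be the number of $g\in V$ with $gB\subset K$. It is finite and does
not change when $B$ is translated on the left. For the finitely many $g$ with
$K_g\ne\emptyset$, define a function on $\R^{K_g}$ by
\[
\phi_g=\sum_{\emptyset\ne B\subset K_g}f_B/n(B).
\]
Each $B\subset K$ lies in exactly $n(B)$ of the sets $K_g$, so
$\sum_g\phi_g((u_k)_{k\in K_g})=\psi(u)$. On the other hand, grouping the
terms according to $A=gB$ and using~\eqref{eq:orbit} gives
$\sum_g\phi_g((u_{gk})_{k\in K_g})=0$. Therefore
\begin{equation}\label{eq:cobound}
\psi(u)=\sum_{g\ne e}\Bigl[\phi_g\bigl((u_k)_{k\in K_g}\bigr)
-\phi_g\bigl((u_{gk})_{k\in K_g}\bigr)\Bigr].
\end{equation}

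It remains to achieve homogeneity. Since $\psi(u+c\I)=\psi(u)$,
identity~\eqref{eq:cobound} still holds when each $\phi_g$ is replaced by
\[
\phi^T_g(w)=\frac1T\int_0^T\bigl[\phi_g(w+c\I)-\phi_g(c\I)\bigr]\,dc .
\]
These functions vanish at $0$ and are Lipschitz uniformly in $T$. By the
Arzel\`a--Ascoli theorem there is a sequence $T\to\infty$ along which, for
every $g$, $\phi_g^T$ converges locally uniformly to some $\bar\phi_g$, and
$\phi_g(T\I)/T$ converges to some $\lambda_g$. The limits $\bar\phi_g$
satisfy~\eqref{eq:cobound}. For $b\in\R$,
\[
\phi^T_g(w+b\I)-\phi^T_g(w)
=\frac1T\Bigl(\int_T^{T+b}-\int_0^b\Bigr)\phi_g(w+c\I)\,dc
\ \longrightarrow\ b\lambda_g .
\]
Pick $k_g\in K_g$. Then $h_g(w)=\bar\phi_g(w)-\lambda_gw_{k_g}$ is unchanged
by adding multiples of $\I$ to $w$. In particular it is constant if $|K_g|=1$.
Now \eqref{eq:structure} holds with $H_g(z)=e^{h_g(\log z)}$ and with $\alpha$
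defined by
\[
\ip\alpha u=a\ip pu-\sum_{g\ne e}\lambda_g(u_{k_g}-u_{gk_g}).\qedhere
\]
\end{proof}

\begin{remark}
The function $f_B$ depends only on $a$ and on the distribution of
$(\pi_k)_{k\in B}$. Suppose that
$(\pi_k)_{k\in K_g}\ed(\pi_{gk})_{k\in K_g}$ for every $g$. Then all the terms
in~\eqref{eq:orbit} equal $f_A(u)$, so $\psi=0$ and $\pi$ is Dirichlet. This
condition is weaker than the exchangeability assumed in
\cite[Theorem~3]{MZ}.
\end{remark}

Without shift invariance, it is observed in~\cite{MZ} that a positive vector
$(a_x)$ with $(a_x)P=(a_x)$ gives a fixed point: take $\Gamma(a_x,\gamma)$
masses and $\Dirichlet((a_xp_{xy})_y)$ rows. It is asked there whether there
are other possibilities. The same dichotomy gives the answer.

\begin{theorem}\label{th:network}
Let $P$ be any stochastic matrix on $V$ in which every agent has at least two
recipients.
\begin{enumerate}[(i)]
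\item Suppose that no two agents have two common recipients. Independent
non-constant masses form a fixed point of an exchange matrix with mean $P$ if
and only if
\[
\tau_x\sim\Gamma(a_x,\gamma_x),\qquad
\pi_x\sim\Dirichlet\bigl((a_xp_{xy})_{y\in R_x}\bigr),
\]
where $(a_x)P=(a_x)$, and $\gamma_x=\gamma_y$ whenever $p_{xy}>0$.
\item Suppose that some two agents have two common recipients. Then, for every
positive $(a_x)$ with $(a_x)P=(a_x)$, independent $\Gamma(a_x,\gamma)$ masses
are preserved by an exchange matrix with mean $P$ in which these two agents
have non-Dirichlet rows and dependent flows.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For a fixed point, Lemma~\ref{lem:flows} gives the stated distributions of
$\tau_x$ and $\pi_x$. With these distributions all the flows are independent
Gamma variables, so $\tau'$ has independent components. Comparing the tilted
means, we see that $\tau'_y\ed\tau_y$ if and only if
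\[
\sum_x\frac{a_xp_{xy}}{\gamma_x+t}=\frac{a_y}{\gamma_y+t}
\quad\text{for all }t>0.
\]
By the uniqueness theorem for Stieltjes transforms, this is equivalent to
$\sum_xa_xp_{xy}\delta_{\gamma_x}=a_y\delta_{\gamma_y}$. That is the stated
condition on the parameters.

(ii) Let $y\ne y'$ be common recipients of $x\ne x'$. Put
$\psi(u)=\delta\sin^3(u_y-u_{y'})$ with a small $\delta>0$. Start from the
rows $\Dirichlet((a_wp_{wv})_{v\in R_w})$, $w\in V$. Using
Lemma~\ref{lem:perturb}, perturb row $x$ by $\psi$ and row $x'$ by $-\psi$.
The two extra factors cancel in~\eqref{eq:criterion}, so the masses are
preserved. The first two moments of the rows are unchanged. Hence the mean is
still $P$, and the two perturbed rows are not Dirichlet. Their flows are
dependent because $\psi$ is not a sum of functions of one variable.
\end{proof}

\begin{remark}
The first assertion of Lemma~\ref{lem:flows} does not use the independence of
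$\pi_x$ and $\tau_x$. It therefore also holds for the mass-dependent splitting
rules of~\cite{EMZ06}. Thus, on a finite strongly connected graph with
out-degrees at least two, independence of the flows is necessary for a product
equilibrium exactly when no two nodes have two common recipients.
\end{remark}

\section{Convergence to the attractor}
\label{sec:attractor}

Are these fixed points reached from other initial conditions? Let $V=\Z^d$,
assume B1, and let $\Pi(1),\Pi(2),\dots$ be independent copies of $\Pi$. We
drop condition A and consider
\[
\tau^n=\tau^0\Pi(1)\cdots\Pi(n),
\]
where $\tau^0$ is a non-negative stationary field independent of the matrices.
We assume $\E\|\pi\|^2<1$. This excludes only the case in which every agent
always passes its whole mass to a single recipient.

Let $\hhh\ne\{0\}$ be the subgroup generated by the differences of elements of
$K$. For an integrable stationary field $\xi$ defined in terms of $\tau^0$,
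let $\bar\xi_x$ be the conditional expectation of $\xi_x$ given the
$\hhh$-invariant events of $\tau^0$. The field $\bar\xi$ is stationary and
constant on the cosets of $\hhh$. The symbol $\Rightarrow$ denotes convergence
of finite-dimensional distributions.

\begin{theorem}\label{th:attractor}
There is a stationary fixed point $M$ with $\E M_0=1$ and $\E M_0^2<\infty$
such that, whenever $\mu=\E\tau_0^0<\infty$,
\[
\tau^n\Rightarrow(\bar\tau^0_xM_x)_{x\in\Z^d},
\]
where $M$ is independent of $\tau^0$. The limit is $\mu M$ if $\tau^0$ is
i.i.d., or if $\tau^0$ is ergodic and $\hhh=\Z^d$. If $\tau^0$ is i.i.d.\ with
infinite mean, then the sequence $(\tau^n_0)$ is not tight.
\end{theorem}

The proof uses the backward martingale construction of~\cite{MZ}, together
with a second moment calculation of the kind familiar for potlatch
processes~\cite{HL,LS}.

\begin{proof}
Let $\xi$ be a square-integrable stationary field independent of $\Pi$, with
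$\E\xi_x\xi_y=\int e^{\ii\ip\theta{x-y}}\nu(d\theta)$. The integral is over
the $d$-dimensional torus, whose normalised Haar measure we denote by
$d\theta$. Since the rows of $\Pi$ are independent,
\[
\E(\xi\Pi)_y(\xi\Pi)_{y'}=\E(\xi P)_y(\xi P)_{y'}
+\E\xi_0^2\sum_x\cov(\pi_{y-x},\pi_{y'-x}),
\]
and all the series converge absolutely. So $\xi\Pi$ has spectral measure
\[
|\hat p|^2\nu+(\E\xi_0^2)\,w\,d\theta,\qquad w=\E|\hat\pi|^2-|\hat p|^2\ge0,
\]
where hats denote Fourier transforms. By iteration, the numbers
$c_n=\E(\xi\Pi(1)\cdots\Pi(n))_0^2$ satisfy
\[
c_n=\int|\hat p|^{2n}\,d\nu+\sum_{j=1}^n\beta_jc_{n-j},\qquad
\beta_j=\int|\hat p|^{2j-2}w\,d\theta .
\]
The set $\{|\hat p|=1\}$ is the annihilator of $\hhh$. Its Haar measure is
zero, and by the mean ergodic theorem its $\nu$-measure is $\E\bar\xi_0^2$.
Since $|\hat\pi|\le1$,
\[
\kappa:=\sum_j\beta_j=\int\frac{\E|\hat\pi|^2-|\hat p|^2}{1-|\hat p|^2}\,d\theta
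\le\int\E|\hat\pi|^2\,d\theta=\E\|\pi\|^2<1.
\]
Induction gives the first of the following bounds, and taking upper limits in
the recursion then gives the second:
\begin{equation}\label{eq:L2}
\sup_nc_n\le\frac{\E\xi_0^2}{1-\kappa},\qquad
\limsup_nc_n\le\frac{\E\bar\xi_0^2}{1-\kappa}.
\end{equation}

Put $Q_n=\Pi(n)\cdots\Pi(1)$, so that $\tau^n\ed\tau^0Q_n$. Since $\I P=\I$,
each coordinate of $M^n=\I Q_n$ is a martingale with mean one.
By~\eqref{eq:L2} it converges in $L^2$, and we call the limiting field $M$.
For any integrable stationary $\xi$ independent of the matrices,
\begin{equation}\label{eq:L1}
\E|(\xi Q_n)_0|\le\E|\xi_0|.
\end{equation}
If $\Pi$ is a further independent copy, then $M^n\Pi\ed M^{n+1}$. Letting
$n\to\infty$ and using~\eqref{eq:L1}, we see that $M$ is a fixed point.

Now let $\mu<\infty$. For $R>0$ put $\eta=\min(\tau^0,R)$, taken
coordinatewise. By~\eqref{eq:L2}, each coordinate of $(\eta-\bar\eta)Q_n$
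tends to zero in $L^2$. Hence, by~\eqref{eq:L1},
\[
\limsup_n\E\bigl|\bigl((\tau^0-\bar\tau^0)Q_n\bigr)_0\bigr|
\le2\E(\tau_0^0-R)^+ ,
\]
and the right side vanishes as $R\to\infty$. Fix $k\in K$. The entry
$(Q_n)_{xy}$ is zero unless $y-x\in nk+\hhh$, so
\[
(\bar\tau^0Q_n)_y=\bar\tau^0_{y-nk}M^n_y .
\]
By stationarity and independence, this field has the same distribution as
$(\bar\tau^0_yM^n_y)_y$. The convergence follows. In the two special cases the
invariant events are trivial, so $\bar\tau^0=\mu\I$.

Finally, let $\tau^0$ be i.i.d.\ with infinite mean. Comparing it with
$\min(\tau^0,R)$ and letting $R\to\infty$ gives
$\liminf_n\P(\tau_0^n>C)\ge\P(M_0>0)>0$ for every $C$.
\end{proof}

The second moment is thus not needed for weak convergence. The example in
\cite[Remark~1]{MZ}, which does need it, concerns almost sure convergence.

\begin{corollary}
If $\pi$ satisfies~\eqref{eq:criterion} with $a_x=a>0$, then the components of
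$M$ are independent $\Gamma(a,a)$ variables. In particular, start from any
stationary ergodic point process on the line with finite positive intensity,
and iterate either the $\mathrm B(r,1-r)$ divisions of~\cite{MZ} or one of the
non-Dirichlet shifts of Corollary~\ref{cor:poisson}. Then the gaps converge in
distribution to those of a Poisson process of the same intensity.
\end{corollary}

\begin{proof}
By~\eqref{eq:shape}, $\E\|\pi\|^2<1$. To identify $M$, apply
Theorem~\ref{th:attractor} to i.i.d.\ $\Gamma(a,a)$ masses, which form a fixed
point. For the shifts in question $a=1$ and $\hhh=\Z$, and the Palm sequence
of gaps is stationary and ergodic with finite mean.
\end{proof}

\section{Open problems and further directions}

Some assumption on $P$ is needed in Theorem~\ref{th:gamma}. Let $G_1,G_2$ be
i.i.d.\ geometric variables. Then $\min(G_1,G_2)$ is independent of the
symmetric variable $G_1-G_2$. Let one agent split a mass distributed as
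$2\min(G_1,G_2)$ equally between two recipients. Let another agent pass an
independent mass distributed as $|G_1-G_2|$ to one of these recipients, chosen
by a fair coin. The recipients then obtain independent geometric masses.
Attach infinite chains of agents which simply pass their masses on, two
feeding the donors and two draining the recipients. This gives an independent
fixed point that is not Gamma. Here $P$ is reducible, and we do not know
whether an irreducible transient example exists.

Theorem~\ref{th:structure} gives the form of every solution of finite range,
and Lemma~\ref{lem:perturb} shows that all small admissible perturbations
occur. Example~\ref{ex} shows that there are also solutions singular to every
Dirichlet distribution. It would be interesting to have an intrinsic
description of the functions $H_g$ for which the right side
of~\eqref{eq:structure} is the transform of a probability distribution, even
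for $K=\{-1,0,1\}$. The question of~\cite{MZ} about neighbour-dependent shifts
preserving a Poisson process in $\R^d$, $d\ge2$, is not addressed by our
methods.

\end{document}
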